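\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[textwidth=13.5cm,textheight=21.5cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\clD}{\overline{\mathscr{D}}}
\newcommand{\scrU}{\mathscr{U}}
\newcommand{\scrV}{\mathscr{V}}
\newcommand{\scrZ}{\mathscr{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Pop}{\mathbf{P}}
\newcommand{\Lop}{\mathbf{L}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\diffA}{\mathrm{dA}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\Ordo}{\mathrm{O}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

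\title[Borel summation for planar orthogonal polynomials]
{Borel summation and the maximal domain of asymptotics for hard edge planar orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C05, 41A60, 30E15}
\keywords{Planar orthogonal polynomial, hard edge, Borel summation, Volterra equation, zeros}

\begin{document}

\begin{abstract}
We study the orthogonal polynomials for a weighted area measure on a Jordan domain with analytic boundary, where the weight is positive and real-analytic near the boundary. Hedenmalm and Wennman found an expansion in negative powers of the degree $N$, valid within distance $\Ordo(N^{-1}\log N)$ of the exterior. We show that the Borel transform of this expansion solves a Volterra equation, and we give a necessary and sufficient condition for the Borel sum to be as accurate as Carleman's unweighted formula outside a given level curve. We also find the largest domain around infinity in which the expansion is valid: it holds, with exponentially small remainder, all the way to the limiting support of the zeros. As applications, we obtain a Nevai--Totik type formula for the zero-free radius, and a geometric description of the domain for weights with entire logarithm.
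\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Orthogonal polynomials with a hard edge}
Let $\scrD\subset\C$ be a bounded Jordan domain whose boundary is an analytic curve, and let $\diffA$ be area measure divided by $\pi$. Throughout, $\mu$ is a finite positive measure on $\scrD$ which equals $\omega\,\diffA$ near $\partial\scrD$, where $\omega$ is positive and real-analytic in a neighborhood of $\partial\scrD$. Nothing is assumed about $\mu$ further inside. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$. The monic orthogonal polynomial of degree $N$ is $\pi_N$, and $P_N=\pi_N/\|\pi_N\|$.

Let $\varphi$ map the exterior of $\scrD$ conformally onto $\{|w|>1\}$, with $\varphi(\infty)=\infty$ and $\varphi'(\infty)>0$, and put $\psi=\varphi^{-1}$. \emph{Carleman's radius} $\rho_\scrD<1$ is the smallest number such that $\psi$ extends univalently to $|w|>\rho_\scrD$. For $r>\rho_\scrD$, we let $\scrD_r$ be the interior of the curve $\psi(r\T)$. The Szeg\H{o} function $V$ is the bounded holomorphic function in the exterior with $2\operatorname{Re}V=-\log\omega$ on $\partial\scrD$ and $V(\infty)$ real. We put
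\[
v=V\circ\psi,\qquad C_N=\varphi'(\infty)^{-N-1}\e^{-V(\infty)}.
\]

For $\mu=1_\scrD\,\omega\,\diffA$ with $\omega$ continuous, Hedenmalm and Wennman \cite{HW} proved that
\begin{equation}\label{eq:HW}
\pi_N=C_N\varphi'\varphi^N\e^{V}\Big(\sum_{j=0}^{\varkappa}N^{-j}X_j\circ\varphi+\Ordo(N^{-\varkappa-1})\Big)
\end{equation}
for each fixed $\varkappa$, at the points within distance $\Ordo(N^{-1}\log N)$ of $\C\setminus\scrD$. Here $X_0=1$, and for $j\ge1$ the $X_j$ are holomorphic near $\{|w|\ge1\}$ and vanish at infinity. The norm has a companion expansion
\begin{equation}\label{eq:HWnorm}
\|\pi_N\|^2=C_N^2\Big(\sum_{j=1}^{\varkappa}\beta_jN^{-j}+\Ordo(N^{-\varkappa-1})\Big),\qquad\beta_1=1.
\end{equation}
They suggested that an exponentially small error should be attainable in some fixed neighborhood of $\C\setminus\scrD$. This is contained in each of our two main theorems. The first determines the exponent, and the second determines the neighborhood.

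\subsection{Borel summation with Carleman's error term}
The Borel transforms of the two expansions are
\begin{equation}\label{eq:Borel}
\widehat X(w,\lambda)=\sum_{j\ge1}X_j(w)\frac{\lambda^{j-1}}{(j-1)!},\qquad
\widehat\beta(\lambda)=\sum_{j\ge1}\beta_j\frac{\lambda^{j-1}}{(j-1)!}.
\end{equation}
For $0<r<1$ and $r\le|w|\le\infty$ we put
\[
\Lambda_r(w)=\min\Big\{\log\frac{|w|}{r},\,2\log\frac1r\Big\}.
\]
Let $0<\rho<1$ with $\rho\ge\rho_\scrD$, and consider the set
\[
\calT_\rho=\big\{(x,y)\in\C^2:\ |x|>\rho,\ |y|>\rho,\ xy\in(0,1]\big\}.
\]
We call $\mu$ \emph{$\rho$-admissible} if there is a function $W$, holomorphic near $\calT_\rho$, such that
\begin{itemize}
\item[(i)] $\diff\mu=W(\varphi,\bar\varphi)\,\diffA$ on $\psi(\{\rho<|w|<1\})$, and
\item[(ii)] $W(x,1/x)\ne0$ for $\rho<|x|<1/\rho$.
\end{itemize}
As $\rho\to1$, the set $\calT_\rho$ shrinks to the circle $\{(x,\bar x):|x|=1\}$. Hence \emph{every} $\mu$ under consideration is $\rho$-admissible for $\rho$ close to $1$.

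\begin{thm}[Borel summation]\label{thm:Borel}
The expansions \eqref{eq:HW} and \eqref{eq:HWnorm} hold for $\mu$, and the series \eqref{eq:Borel} converge for small $|\lambda|$, uniformly in $|w|\ge1$. For $0<\rho<1$ with $\rho\ge\rho_\scrD$, the following are equivalent.

\smallskip\noindent{\rm (a)} The measure $\mu$ is $\rho$-admissible.

\smallskip\noindent{\rm (b)} The function $v$ continues holomorphically to $|w|>\rho$, the function $\widehat\beta$ to a neighborhood of $[0,\Lambda_\rho(\infty))$, and $\widehat X$ to a neighborhood of
\[
\{(w,\lambda):\rho<|w|\le\infty,\ 0\le\lambda<\Lambda_\rho(w)\}.
\]
Moreover, for every $r\in(\rho,1)$, uniformly on $\C\setminus\scrD_r$,
\begin{equation}\label{eq:main1}
\pi_N=C_N\varphi'\varphi^N\e^{V}\Big(1+\int_0^{\Lambda_r(\varphi)}\e^{-N\lambda}\widehat X(\varphi,\lambda)\,\diff\lambda+\Ordo\big(\e^{-N\Lambda_r(\varphi)}\big)\Big),
\end{equation}
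and
\begin{equation}\label{eq:main2}
\|\pi_N\|^2=C_N^2\Big(\int_0^{\Lambda_r(\infty)}\e^{-N\lambda}\widehat\beta(\lambda)\,\diff\lambda+\Ordo(r^{2N})\Big).
\end{equation}
\end{thm}

\begin{rem}
(a) The relative error in \eqref{eq:main1} is $(r/|\varphi|)^N$ for $r\le|\varphi|\le1/r$, and $r^{2N}$ further out. These exponents are attained, see Subsection~\ref{ss:examples}. By the equivalence, for no measure can the range of $r$ be extended below the range of admissibility. We make no claim about the endpoint $r=\rho$.

(b) If $\mu=1_\scrD\,\e^{E(z,\bar z)}\diffA$ with $E$ entire on $\C^2$, then $\mu$ is $\rho$-admissible for all $\rho\ge\rho_\scrD$. Such a weight therefore costs nothing, in radius or in exponent, compared with Carleman's case $\omega\equiv1$, in which $\widehat X=0$ and $\widehat\beta=\e^{-\lambda}$.
\end{rem}

\subsection{The maximal domain of the expansion}
Let $\nu_N$ be the counting measure of the zeros of $\pi_N$, divided by $N$. Let $\scrZ$ be the closed set of points $z$ such that $\limsup_N\nu_N(O)>0$ for every neighborhood $O$ of $z$. We denote by $\scrU$ the component of the complement of $\scrZ$ in the Riemann sphere which contains infinity.

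We say that a sequence $(f_N)$ has the \emph{Gevrey expansion} $\sum_ja_jN^{-j}$ on a set $K$ if there is a constant $M\ge1$ such that
\begin{equation}\label{eq:Gevrey}
\sup_K\Big|f_N-\sum_{j<\varkappa}N^{-j}a_j\Big|\le M^{\varkappa+1}\varkappa!\,N^{-\varkappa},\qquad N\ge1,\ \varkappa\ge0.
\end{equation}
Then $|a_j|\le M^{j+1}j!$ on $K$, and the choice $\varkappa=\lfloor N/(\e M)\rfloor$ makes the remainder exponentially small.

\begin{thm}[Maximal domain]\label{thm:max}
\leavevmode

\noindent{\rm (a)} The domain $\scrU$ contains $\C\setminus\scrD$. The map $\varphi$ continues to a zero-free holomorphic function on $\scrU\setminus\{\infty\}$, and all the products $A_j=\varphi'\e^V\,X_j\circ\varphi$ continue holomorphically to $\scrU$. On every compact subset of $\scrU$, the sequence $\pi_N/(C_N\varphi^N)$ has the Gevrey expansion $\sum_jA_jN^{-j}$.

\smallskip\noindent{\rm (b)} Let $\scrV$ be a domain containing infinity, such that $\varphi$ continues from infinity to a zero-free holomorphic function on $\scrV\setminus\{\infty\}$. If $\limsup_N|P_N(z)|^{1/N}\le|\varphi(z)|$ at each finite point of $\scrV$, then $\scrV\subset\scrU$.
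\end{thm}

\begin{rem}
By (b), not even the leading term is valid in a domain larger than $\scrU$. Thus the $N$-th root bound, the leading term and the exponentially accurate expansion all have the same maximal domain. By (a) and Hurwitz's theorem, a compact subset of $\scrU$ contains only $\Ordo(1)$ zeros of $\pi_N$, and these can accumulate only at zeros of $A_0$. The theorem says nothing about the bounded components of $\C\setminus\scrZ$.
\end{rem}

\subsection{Algorithmic aspects: a Volterra equation}\label{ss:algo}
Suppose that $\mu$ is $\rho$-admissible, and write $f^*(w)=\overline{f(\bar w)}$. The function $W(x,1/x)$ is zero-free and positive on $\T$, so it has a holomorphic logarithm in $\rho<|x|<1/\rho$. Splitting its Laurent series shows that $v$ continues to $|w|>\rho$, and that the modified weight
\[
\Omega(x,y)=\e^{v(x)+v^*(y)}W(x,y)
\]
satisfies $\Omega(x,1/x)=1$. Let $\Pop$ be the projection of a Laurent series in $x$ onto its negative powers. With $k(x,t,s)=\partial_t\big(\Omega(x/s,t/x)\big)$, consider the equation
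\begin{equation}\label{eq:Volterra}
\Gamma(x,t)=\Pop\Big[k(x,t,1)+\int_t^1k(x,t,s)\,\Gamma(x,s)\,\diff s\Big].
\end{equation}

\begin{thm}\label{thm:coeff}
If $\mu$ is $\rho$-admissible, then \eqref{eq:Volterra} has a unique solution $\Gamma$ which is holomorphic near $\{\rho<|x|\le\infty\}\times(\rho^2,1]$ and vanishes at $x=\infty$. For each $t\in(\rho^2,1]$,
\begin{equation}\label{eq:RH}
H(x,t):=\Omega(x,t/x)+\int_t^1\Gamma(x,s)\,\Omega(x/s,t/x)\,\diff s
\end{equation}
continues holomorphically from $\rho<|x|<t/\rho$ to the disk $|x|<t/\rho$. With $b(t)=H(0,t)$, we have
\begin{equation}\label{eq:ident}
\widehat X(w,\lambda)=\e^{-2\lambda}\Gamma(\e^{-\lambda}w,\e^{-\lambda}),\qquad\widehat\beta(\lambda)=\e^{-\lambda}b(\e^{-\lambda}).
\end{equation}
\end{thm}

For each $t$, the condition on $H$ is a scalar Riemann--Hilbert problem, and this one-parameter family is the Borel transform of the hierarchy in \cite{HW}. At $t=1$ we get $X_1=\Pop[y\partial_y\Omega|_{y=1/x}]$, which agrees with the formula found there.

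\subsection{Historical remarks}
For $\omega\equiv1$, Carleman \cite{Carleman} proved that $P_N$ is asymptotic to $\sqrt{N+1}\,\varphi'\varphi^N$ on $\psi(\{|w|>\rho_\scrD\})$, with a geometrically small error. Korovkin \cite{Korovkin} treated weights which are squared moduli of holomorphic functions, and Suetin \cite{Suetin} found the leading term for H\"older continuous weights. The full expansion is due to Hedenmalm and Wennman \cite{HW}. H\"ubner \cite{Hubner} has obtained finite expansions under finite smoothness, again in shrinking neighborhoods of the exterior.

Maximal regions were known in special cases. For $\omega\equiv1$, Dragnev and Mi\~na-D\'iaz \cite{DMD} extended Carleman's formula to a maximal open set, whose boundary attracts zeros. For a family of weights on the disk with an explicit reproducing kernel, Mi\~na-D\'iaz \cite{MD} obtained the leading term, with error $\Ordo(1/N)$, outside a critical circle. These are the closest predecessors of Theorem~\ref{thm:max}. For measures on the circle, the relation between analytic continuation of the Szeg\H{o} function and the location of the zeros is due to Nevai and Totik \cite{NT}.

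For exponentially varying weights on the plane, the expansion was found in \cite{HWActa}. Hedenmalm improved the error to $\Ordo(\e^{-c\sqrt N})$ in \cite{Hsoft}, and recently to $\Ordo(\e^{-cN})$ in a fixed collar \cite{Hadd}. There the series is truncated near its smallest term, and neither the best exponent nor the best collar is identified.

\subsection{Outline of the main ideas}
We look for $\pi_N$ as a superposition of $N$-th powers with a kernel $\Gamma$ that does not depend on $N$. This idea is modeled on the transformation operators of Gelfand and Levitan \cite{GL}. Orthogonality for all $N$ at once then becomes the condition on $H$, and the Volterra equation solves it with no loss in the domain of holomorphy. The procedure can be reversed to recover the weight from $\Gamma$ and $b$, which leads to the implication (b)$\Rightarrow$(a) in Theorem~\ref{thm:Borel}.

For Theorem~\ref{thm:max}, we extract the coefficients $A_j$ from the polynomials themselves, by interpolation in the variable $1/N$. With sparse nodes, the convergence near infinity is so fast that the two-constants theorem carries it to all of $\scrU$. Fruchard and Zhang \cite{FZ} proved a result in the same spirit, on the propagation of an expansion from a ray to a sector.

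\subsection{Notational conventions}
We write $\Pol_N$ for the polynomials of degree at most $N$, $\|f\|_K$ for the supremum of $|f|$ on $K$, and $\scrD_r^c=\C\setminus\scrD_r$. If $F$ has at most a pole at infinity, $[F]$ is the polynomial part of its Laurent series there. The constants $C$ and the implied constants may depend on $\mu$ and on the fixed radii, but not on degrees or indices.

\section{Extensions and applications}

\subsection{The zero-free radius}
Let $\rho_*$ be the infimum of the radii $r>\rho_\scrD$ such that $P_N$ has no zeros in $\scrD_r^c$ for all large $N$. By Theorem~\ref{thm:max}, the expansion holds outside $\clD_r$ for every $r>\rho_*$. We can compute $\rho_*$ from the data. Let $\rho_V$ be the smallest number such that $v$ continues holomorphically to $|w|>\rho_V$. In terms of the Faber polynomials $G_j=\sqrt{j+1}\,[\varphi'\varphi^j]$, put
\[
m_{jk}=\langle G_k,G_j\rangle,\qquad
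\rho_m=\limsup_{n\to\infty}\Big(\sup_{j\ge0}|m_{j,j+n}|\Big)^{1/n}.
\]

\begin{thm}\label{thm:radius}
We have $\rho_*=\max\{\rho_\scrD,\rho_V,\rho_m\}<1$.
\end{thm}

\subsection{Weights with entire logarithm}
Let $\rho_0\le\rho_\scrD$ be the smallest number such that $\psi$ continues holomorphically to $|w|>\rho_0$ and maps $\rho_0<|w|<1$ into $\scrD$. Univalence is not required. For $z\in\C$, let $\ell(z)$ be the largest modulus of a root of $\psi(w)=z$ in $|w|>\rho_0$, with $\ell(z)=\rho_0$ if there is no root. Consider the open set where exactly one root, counted with multiplicity, has the largest modulus. Let $\scrV_\scrD$ be its unbounded component, with infinity added.

\begin{thm}\label{thm:entire}
Suppose that $\mu=1_\scrD\,\e^{E(z,\bar z)}\diffA$, with $E$ entire on $\C^2$. Then
\[
\limsup_{N\to\infty}|P_N(z)|^{1/N}\le\ell(z),\qquad z\in\C,
\]
with equality whenever $\ell(z)>\rho_0$. Moreover, $\scrV_\scrD\subset\scrU$. If $\ell>\rho_0$ everywhere, then $\scrU=\scrV_\scrD$, so that $\scrU$ does not depend on the weight.
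\end{thm}

\subsection{Two examples}\label{ss:examples}
Let $\mu=1_\D\diffA+\delta_a$ with $0<a<1$. This measure is $a$-admissible, with $\widehat X=0$ and $\widehat\beta=\e^{-\lambda}$. If $\kappa_N(z)=\sum_{j<N}(j+1)(az)^j$, one checks directly that
\[
\pi_N(z)=z^N-\frac{a^N\kappa_N(z)}{1+\kappa_N(a)},\qquad
\|\pi_N\|^2=\frac1{N+1}+\frac{a^{2N}}{1+\kappa_N(a)}.
\]
The relative error in $\pi_N$ has exact order $(a/|z|)^N$ for $a<|z|<1/a$, and $Na^{2N}$ for $|z|>1/a$. Hence none of the exponents in \eqref{eq:main1} and \eqref{eq:main2} can be improved.

Next, let $\psi(w)=w+aw^{-d}$ with $d\ge2$ and $a>0$ small. Then $\rho_\scrD=(da)^{1/(d+1)}$, and the complement of Carleman's domain is a filled hypocycloid. The roots of $\psi(w)=z$ have a product of modulus $a$, so $\ell\ge a^{1/(d+1)}$. For small $a$ we have $\rho_0\le\frac12a^{1/(d+1)}$, since $\psi=\Ordo(a^{1/(d+1)})$ on $\frac12a^{1/(d+1)}\le|w|\le\rho_\scrD$. The points at which the largest root is not unique form the star of $d+1$ segments from the origin to the cusps of the hypocycloid \cite{SS}. By Theorem~\ref{thm:entire}, for every weight with entire logarithm, $\scrU$ is the whole complement of this star.

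\section{The Borel transform of the Riemann--Hilbert hierarchy}

\subsection{Solution of the Volterra equation}
We use the following standard fact. Let $I\subset\C$ be open and convex, with $t_0\in I$. Let $F$ be holomorphic on $I$ with values in a Banach space, and let $\mathbf K(t,s)$ be a holomorphic operator-valued function near $\{(t,s):t\in I,\ s\in[t,t_0]\}$. Then
\begin{equation}\label{eq:abstract}
u(t)=F(t)+\int_t^{t_0}\mathbf K(t,s)u(s)\,\diff s
\end{equation}
has a holomorphic solution on $I$. It depends holomorphically on any holomorphic parameters, and it is the only continuous solution along each segment from $t_0$. Indeed, the $n$-th term of the Neumann series is locally $\Ordo(C^n/n!)$.

\begin{prop}\label{prop:Volterra}
All the assertions of Theorem~\ref{thm:coeff} that precede \eqref{eq:ident} hold. Moreover, $b$ is holomorphic near $(\rho^2,1]$ and $b(1)=1$.
\end{prop}

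\begin{proof}
Note that
\[
(x/s,t/x)\in\calT_\rho\qquad\text{if}\quad\rho^2<t\le s\le1\quad\text{and}\quad\rho<|x|<t/\rho.
\]
Fix $r\in(\rho,1)$, and consider the Banach algebra of absolutely convergent Laurent series on $|x|=r$. On this algebra, $\Pop$ is a contraction. The kernel $k(\cdot,t,s)$ is a holomorphic function with values in the algebra, for $(t,s)$ near the triangle $r^2\le t\le s\le1$. So \eqref{eq:Volterra} is of the form \eqref{eq:abstract}, on a thin convex neighborhood of $[r^2,1]$. Its solution lies in the range of $\Pop$, so it is holomorphic in $|x|>r$ and vanishes at infinity.

If $r<r'<1$ and $t\ge r'^2$, the annulus $r\le|x|\le r'$ lies in $\rho<|x|<t/\rho$. Hence the solution for $r$ also solves the equation for $r'$. By uniqueness the solutions are consistent, and we obtain $\Gamma$ by letting $r$ decrease to $\rho$.

Since $\Omega(x/t,t/x)=1$, differentiation of \eqref{eq:RH} gives
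\[
\partial_tH(x,t)=k(x,t,1)-\Gamma(x,t)+\int_t^1k(x,t,s)\Gamma(x,s)\,\diff s.
\]
Thus $\Pop\partial_tH=0$. As $H(x,1)=1$, we get $\Pop H(\cdot,t)=0$ for all $t$, and $b(1)=1$. Finally, $b(t)$ is the mean of $H(\cdot,t)$ over a circle, so it is holomorphic in $t$.
\end{proof}

\subsection{Collapsing the orthogonality relations}
Fix $r\in(\rho,1)$. For $|w|\ge r$, put $s_r(w)=\e^{-\Lambda_r(w)}=\max\{r^2,r/|w|\}$ and
\begin{equation}\label{eq:gN}
g_N(w)=w^N\Big(1+\int_{s_r(w)}^1s^{N+1}\Gamma(sw,s)\,\diff s\Big).
\end{equation}
The next proposition uses only the holomorphy of $v$, $\Omega$, $\Gamma$ and the property of $H$ in Theorem~\ref{thm:coeff}. Positivity of $W$ plays no role.

\begin{prop}\label{prop:collapse}
Let $p$ be a polynomial with
\[
|p/(\varphi'\e^V)-g_N\circ\varphi|\le\epsilon\qquad\text{for }\ r\le|\varphi|\le1/r.
\]
Let $q\in\Pol_N$, and let $q_N$ be its coefficient of $z^N$. Then
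\[
\Big|\int_{\scrD\setminus\scrD_r}p\,\bar q\,W(\varphi,\bar\varphi)\,\diffA-C_N\bar q_N\int_{r^2}^1t^Nb(t)\,\diff t\Big|\le C\epsilon\|q\|_{\clD_r}.
\]
\end{prop}

\begin{proof}
Write $p=\varphi'\e^V\,g\circ\varphi$ and $q=\varphi'\e^V\,h\circ\varphi$, with $g$ and $h$ holomorphic in $\rho<|w|<\infty$. In the variables $\tau=|\varphi|^2$ and $y=\bar\varphi$, the area integral equals
\[
\int_{r^2}^1\oint_{|y|=\sqrt\tau}g(\tau/y)\,h^*(y)\,\Omega(\tau/y,y)\frac{\diff y}{2\pi\imag y}\,\diff\tau.
\]
For fixed $\tau$, the integrand is holomorphic in $\rho<|y|<\tau/\rho$, so we may move the contour to $|y|=r$. There $|h^*|\le C\|q\|_{\clD_r}$ and $r\le|\tau/y|\le1/r$. Replacing $g$ by $g_N$ therefore costs at most $C\epsilon\|q\|_{\clD_r}$.

For $|y|=r$ we have $s_r(\tau/y)=r^2/\tau$. The substitution $t=s\tau$ maps the region $r^2/\tau\le s\le1$, $\tau\le1$ onto $r^2\le t\le s\le1$, and gives
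\[
\int_{r^2}^1g_N(\tau/y)\,\Omega(\tau/y,y)\,\diff\tau=y^{-N}\int_{r^2}^1t^NH(t/y,t)\,\diff t.
\]
The function $y^{-N}h^*(y)H(t/y,t)$ is holomorphic in $\rho<|y|\le\infty$, with value $C_N\bar q_Nb(t)$ at infinity. The mean value property finishes the proof.
\end{proof}

\subsection{Recovering the weight}

\begin{prop}\label{prop:recover}
Let $\mu$ be $\rho'$-admissible, and let $0<\rho<\rho'$. Suppose that $\Gamma$ continues holomorphically near $\{\rho<|x|\le\infty\}\times(\rho^2,1]$, and $b$ near $(\rho^2,1]$. Then $\Omega$ continues holomorphically near $\calT_\rho$. For all $t\in(\rho^2,1]$, the function \eqref{eq:RH} has $\Pop H(\cdot,t)=0$ and constant term $b(t)$.
\end{prop}

\begin{proof}
Put $\Gamma^*(y,s)=\overline{\Gamma(\bar y,\bar s)}$, and define
\begin{align*}
\Lop_1F(x,y)&=F(x,y)+\int_{xy}^1\Gamma(x,s)F(x/s,y)\,\diff s,\\
\Lop_2F(x,y)&=F(x,y)+\int_{xy}^1\Gamma^*(y,s)F(x,y/s)\,\diff s.
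\end{align*}
These operators act on functions on $\calT_{\rho'}$, and on functions on $\calT_\rho$. We claim that
\begin{equation}\label{eq:factor}
J(x,y):=\Lop_2\Lop_1\Omega(x,y)=b(xy)\qquad\text{on }\calT_{\rho'}.
\end{equation}
Since $\Lop_1\Omega(x,y)=H(x,xy)$, we have
\[
J(x,t/x)=H(x,t)+\int_t^1\Gamma^*(t/x,s)H(x,t/s)\,\diff s.
\]
This is holomorphic in $|x|<t/\rho'$, with value $b(t)$ at $x=0$. On the other hand, $J$ is the sum of $\Omega$, the two single integrals above with $F=\Omega$, and
\[
\iint_{s,s'\in(0,1],\ ss'\ge xy}\Gamma(x,s)\Gamma^*(y,s')\,\Omega(x/s,y/s')\,\diff s\,\diff s'.
\]
The symmetry $\overline{\Omega(x,y)}=\Omega(\bar y,\bar x)$ shows that this sum is real when $y=\bar x$. So $J(x,t/x)$ is real on $|x|=\sqrt t$, hence constant in $x$. This proves \eqref{eq:factor}.

For fixed $y$ and $\rho|y|<t\le1$, the substitution $s=t/\tau$ gives
\[
\Lop_1F(t/y,y)=F(t/y,y)+\int_t^1\frac{t}{\tau^2}\,\Gamma(t/y,t/\tau)\,F(\tau/y,y)\,\diff\tau.
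\]
Inverting $\Lop_1$ thus amounts to solving an equation \eqref{eq:abstract} with holomorphic parameter $y$. It follows that $\Lop_1$, and likewise $\Lop_2$, is invertible on the functions holomorphic near $\calT_\rho$. The function $\Lop_1^{-1}\Lop_2^{-1}(b(xy))$ agrees with $\Omega$ on $\calT_{\rho'}$, by \eqref{eq:factor} and uniqueness, so it is the required continuation. The Laurent coefficients of $H(\cdot,t)$ are real-analytic in $t$, and the last assertion follows from its validity for $t$ near $1$.
\end{proof}

\section{Existence of the Borel sum asymptotics}

\subsection{Polynomialization}

\begin{lem}\label{lem:Faber}
Fix $\rho_\scrD<r_1<r$ and $R_0\ge1$, and let $1\le R\le R_0$. Suppose that $F$ is holomorphic near $\scrD^c_{Rr_1}$, with at most a pole at infinity, and that $|F|\le\epsilon$ on $\clD_{Rr}\setminus\scrD_{Rr_1}$. Then
\[
\big|[F]-1_{\scrD^c_{Rr}}F\big|\le C\epsilon\qquad\text{on }\C,
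\]
with $C$ independent of $R$ and $F$.
\end{lem}

\begin{proof}
On $\scrD^c_{Rr}$, the difference $[F]-F$ is the Cauchy integral of $F$ over $\partial\scrD_{Rr_1}$, and so it is $\Ordo(\epsilon)$. In particular $[F]=\Ordo(\epsilon)$ on $\partial\scrD_{Rr}$, and the maximum principle gives the bound inside.
\end{proof}

\subsection{Sufficiency of admissibility}\label{ss:suff}
We now prove Theorem~\ref{thm:coeff}, and all of Theorem~\ref{thm:Borel} except the implication (b)$\Rightarrow$(a). Let $\mu$ be $\rho$-admissible. For the moment we \emph{define} $\widehat X$ and $\widehat\beta$ by \eqref{eq:ident}. By Proposition~\ref{prop:Volterra}, they are holomorphic near the sets specified in Theorem~\ref{thm:Borel}.

Fix $\rho<r_1<r<1$, and put
\[
Q_N=[\varphi'\e^V\varphi^N]+\int_{r^2}^1\big[\varphi'\e^V(s\varphi)^N\Gamma(s\varphi,s)\big]\,s\,\diff s.
\]
Since $\Gamma(\infty,s)=0$, this is a polynomial of degree $N$ with the same leading coefficient as $p_N:=\pi_N/C_N$. Lemma~\ref{lem:Faber}, with $R=1$ for the first term and $R=1/s$ under the integral, gives
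\begin{equation}\label{eq:QN}
Q_N=1_{\scrD_r^c}\,\varphi'\e^V\,g_N\circ\varphi+\Ordo(r^N)\qquad\text{uniformly on }\C.
\end{equation}
The functions $\varphi'\e^V$ and $1/(\varphi'\e^V)$ are bounded on $\scrD_r^c$. We apply Proposition~\ref{prop:collapse} on $\scrD\setminus\scrD_r$, and use $Q_N=\Ordo(r^N)$ on $\scrD_r$. This yields
\begin{equation}\label{eq:orth}
\langle Q_N,q\rangle=C_N\bar q_N\int_{r^2}^1t^Nb(t)\,\diff t+\Ordo\big(r^N\|q\|_{\clD_r}\big),\qquad q\in\Pol_N.
\end{equation}

The sub-mean value inequality on a curve close to $\partial\scrD$ and the maximum principle show that $\|q\|_{\clD_r}\le C\|q\|$ for all polynomials $q$. For $q=Q_N-p_N\in\Pol_{N-1}$, we get from \eqref{eq:orth} that
\[
\|q\|^2=\langle Q_N,q\rangle\le Cr^N\|q\|.
\]
Hence $\|Q_N-p_N\|\le Cr^N$, and so $\|p_N\|_{\clD_r}\le Cr^N$. Taking $q=p_N$ in \eqref{eq:orth} now gives
\[
\|p_N\|^2=\langle Q_N,p_N\rangle=\int_{r^2}^1t^Nb(t)\,\diff t+\Ordo(r^{2N}),
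\]
which is \eqref{eq:main2}. In particular $\|p_N\|^2\sim1/N$. With the maximum principle for $P_j/\varphi^j$, we obtain
\begin{equation}\label{eq:Pbound}
\|P_j\|_{\clD_r}\le C\sqrt{j+1}\,r^j,\qquad|P_j|\le C\sqrt{j+1}\,|\varphi|^j\quad\text{on }\scrD_r^c.
\end{equation}

We insert these bounds in $Q_N-p_N=\sum_{j<N}\langle Q_N,P_j\rangle P_j$ and use \eqref{eq:orth} once more. On $\scrD_r^c$ this gives
\[
|Q_N-p_N|\le Cr^N\sum_{j<N}(j+1)(r|\varphi|)^j\le CN^2|\varphi|^Ns_r(\varphi)^N.
\]
Together with \eqref{eq:QN}, this is \eqref{eq:main1} with an extra factor $N^2$ in the error. To remove the factor, we apply the result with some $r'\in(\rho,r)$ in place of $r$. Indeed, $s_{r'}\le(r'/r)s_r$, and the part of the integral in \eqref{eq:gN} between $s_{r'}$ and $s_r$ is $\Ordo(s_r^N)$.

\subsection{Identification of the coefficients}\label{ss:Watson}
Fix $r<r''<1$. Choose $\delta>0$ so small that $\Lambda_r(w)\ge\delta$ for $|w|\ge r''$, and that $\widehat X$ is holomorphic and bounded by $C$ for $|w|\ge r''$ and $|\lambda|\le2\delta$. Define $X_j$ by \eqref{eq:Borel}. Cauchy's estimates give
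\[
\Big|1_{[0,\delta]}(\lambda)\widehat X(w,\lambda)-\sum_{j=1}^{n}X_j(w)\frac{\lambda^{j-1}}{(j-1)!}\Big|\le2C(\lambda/\delta)^n,\qquad\lambda\ge0,\ n\ge0.
\]
We integrate this against $\e^{-N\lambda}$ over $(0,\infty)$. The remaining terms in \eqref{eq:main1} are $\Ordo(\e^{-\delta N})$, and $\e^{-\delta N}\le\varkappa!\,(\delta N)^{-\varkappa}$ for every $\varkappa$. Hence
\begin{equation}\label{eq:local}
\frac{\pi_N}{C_N\varphi^N}\quad\text{has the Gevrey expansion}\quad\sum_jA_jN^{-j}\quad\text{on }\scrD^c_{r''}\cup\{\infty\}.
\end{equation}
The same argument applies to the norm. This proves \eqref{eq:HW} and \eqref{eq:HWnorm}. Since the coefficients of an asymptotic expansion are unique, the functions \eqref{eq:ident} are the Borel transforms \eqref{eq:Borel}. \qed

\section{Propagation of the expansion}

\subsection{The main lemma}

\begin{lem}\label{lem:prop}
Let $f_N$ be holomorphic functions on a connected Riemann surface $\mathcal R$, with $\limsup_N\|f_N\|_K^{1/N}\le1$ for every compact $K\subset\mathcal R$. Suppose that $(f_N)$ has a Gevrey expansion $\sum_ja_jN^{-j}$ on a closed coordinate disk $K_0$. Then each $a_j$ continues holomorphically to $\mathcal R$, and $(f_N)$ has this Gevrey expansion on every compact subset of $\mathcal R$.
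\end{lem}

\begin{proof}
Let $K$ be the closure of a relatively compact domain containing $K_0$. By the two-constants theorem, there are a compact set $K'\supset K$ and $\theta\in(0,1)$ such that
\begin{equation}\label{eq:two}
\|f\|_K\le\|f\|_{K_0}^\theta\|f\|_{K'}^{1-\theta}
\end{equation}
for all holomorphic functions $f$ on $\mathcal R$. Let $M$ be the constant in \eqref{eq:Gevrey} for $K_0$. Fix an integer $L$ so large that $\eta=44M/L$ satisfies $88\,\eta^\theta\le\frac12$.

\smallskip\noindent\emph{Step 1: Interpolation.}
For $n\ge1$, let $I_n(z,h)$ be the polynomial in $h$ of degree at most $n$ which equals $f_N(z)$ at $h=1/N$, for $N=L(n+i)$ and $i=0,\dots,n$. In the variable $Lnh$, the nodes lie in $[\frac12,1]$, and nodes $i$ and $i'$ are at distance at least $|i-i'|/(4n)$. For complex $h$ with $|h|\le1/(Ln)$, the moduli of the Lagrange basis polynomials therefore sum to at most
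\[
\sum_{i=0}^n\frac{(8n)^n}{i!\,(n-i)!}=\frac{(16n)^n}{n!}\le44^n.
\]
Put $T_n=\sum_{j\le n}a_jh^j$. On $K_0$, the difference $I_n-T_n$ is bounded at the nodes by
\[
M^{n+2}(n+1)!\,(Ln)^{-n-1}\le2M(M/L)^{n+1}.
\]
Hence
\begin{equation}\label{eq:IT}
\|I_n-T_n\|_{K_0}\le2M\eta^n,\qquad|h|\le1/(Ln).
\end{equation}
Now let $|h|\le1/(L(n+1))$. Then $\|T_{n+1}-T_n\|_{K_0}\le M\eta^n$, so that $\|I_{n+1}-I_n\|_{K_0}\le5M\eta^n$. On $K'$ we have $|f_N|\le C\,2^{N/(2L)}$, whence $\|I_{n+1}-I_n\|_{K'}\le C\,88^n$. By \eqref{eq:two} and the choice of $L$,
\[
\|I_{n+1}-I_n\|_K\le C\,2^{-n},\qquad|h|\le1/(L(n+1)).
\]

\smallskip\noindent\emph{Step 2: Continuation of the coefficients.}
By Cauchy's estimate in $h$, the coefficient of $h^j$ in $I_{n+1}-I_n$ is bounded on $K$ by
\[
C\,2^{-n}(L(n+1))^j\le C(3L)^jj!\,2^{-n}\e^{(n+1)/3}.
\]
This is summable in $n$. So the coefficient of $h^j$ in $I_n$ converges uniformly on $K$, to a function bounded by $C(3L)^jj!$. On $K_0$ the limit is $a_j$, by \eqref{eq:IT} and Cauchy's estimate. Since $K$ was arbitrary, $a_j$ continues holomorphically to $\mathcal R$, and it obeys a bound of this type on every compact set.

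\smallskip\noindent\emph{Step 3: The remainder.}
Choose $M_1\ge M$ with $\|a_j\|_{K'}\le M_1^{j+1}j!$ for all $j$. Put
\[
u_j=M_1^{j+1}j!\,N^{-j},\qquad\varkappa_N=\lfloor N/(\e M_1)\rfloor.
\]
The ratio $u_{j+1}/u_j$ is at most $1/\e$ for $j<\varkappa_N$, and at least $1/\e$ for $j\ge\varkappa_N$. The function $R_N=f_N-\sum_{j<\varkappa_N}a_jN^{-j}$ is thus bounded by $M_1\e^{-\varkappa_N}$ on $K_0$, and by $\|f_N\|_{K'}+2M_1$ on $K'$. By \eqref{eq:two}, there is $c>0$ with
\[
\|R_N\|_K\le C\e^{-cN}\le C\varkappa!\,(cN)^{-\varkappa}\qquad\text{for all }\varkappa\ge0.
\]
The partial sums of orders $\varkappa$ and $\varkappa_N$ differ on $K$ by at most $2u_\varkappa$ if $\varkappa\le\varkappa_N$, and by at most $2\e^\varkappa u_\varkappa$ if $\varkappa>\varkappa_N$. This gives \eqref{eq:Gevrey} on $K$.
\end{proof}

\subsection{The maximal domain}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
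(a) By \eqref{eq:local}, there is $r<1$ such that all zeros of $\pi_N$ lie in $\scrD_r$ for large $N$. So $\scrU\supset\C\setminus\scrD$. Any weak limit $\nu$ of a subsequence of $(\nu_N)$ is supported in $\scrZ$. Its potential $\int\log|z-\xi|\,\diff\nu(\xi)$ is harmonic in $\scrU\setminus\{\infty\}$, and by \eqref{eq:local} it equals $\log|\varphi/\varphi'(\infty)|$ near infinity. All these potentials therefore coincide on $\scrU\setminus\{\infty\}$ with one harmonic function $u$.

If $z_N\to z$ and $\nu_N\to\nu$ along a subsequence, upper semicontinuity of the logarithm gives
\[
\limsup\frac1N\log|\pi_N(z_N)|\le\int\log|z-\xi|\,\diff\nu(\xi).
\]
It follows by compactness that $\limsup_N\max_K(N^{-1}\log|\pi_N|-u)\le0$ for each compact $K\subset\scrU\setminus\{\infty\}$.

On the universal cover $\mathcal R$ of $\scrU\setminus\{\infty\}$, the function $\varphi$ continues as a zero-free holomorphic function with $|\varphi|=\varphi'(\infty)\e^u$. Lemma~\ref{lem:prop} applies to $f_N=\pi_N/(C_N\varphi^N)$, with $K_0$ a lift of a small disk in the exterior of $\scrD$. In particular $f_N\to A_0\not\equiv0$ on $\mathcal R$, so that $\pi_{N+1}/\pi_N\to\varphi/\varphi'(\infty)$ off the zeros of $A_0$. This shows that $\varphi$ is single-valued. Hence so are the $f_N$ and all the $A_j$. A neighborhood of infinity is covered by \eqref{eq:local}, and (a) follows.

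(b) The functions $N^{-1}\log|f_N|$ are subharmonic and locally uniformly bounded above on $\scrV\setminus\{\infty\}$. Since $\|\pi_N\|\sim C_NN^{-1/2}$, their pointwise upper limit is at most $0$. By Hartogs' lemma \cite[Theorem~1.6.13]{Hormander}, this bound holds uniformly on compact sets. Lemma~\ref{lem:prop} now shows that $f_N$ converges locally uniformly on $\scrV$, to a limit which is not identically zero. By Hurwitz's theorem, each compact subset of $\scrV$ contains only $\Ordo(1)$ zeros of $\pi_N$. So $\scrV$ does not meet $\scrZ$, and $\scrV\subset\scrU$.
\end{proof}

\section{Faber expansions and the converse results}

\subsection{Asymptotically Toeplitz matrices}
Lemma~\ref{lem:Faber} gives, for each $r>\rho_\scrD$,
\begin{equation}\label{eq:G}
G_j=\sqrt{j+1}\,\big(1_{\scrD_r^c}\varphi'\varphi^j+\Ordo(r^j)\big)\qquad\text{on }\C.
\end{equation}
In particular, the norms $\|G_j\|$ are bounded. Since $G_k-\sqrt{k+1}\,\varphi'\varphi^k$ vanishes at infinity, the coefficients of a sum $p=\sum_ja_jG_j$ which converges uniformly on $\clD_r$ are
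\begin{equation}\label{eq:Fcoef}
a_j=\frac1{\sqrt{j+1}}\,\frac1{2\pi\imag}\oint_{|w|=r}p(\psi(w))\,\psi'(w)\,w^{-j-1}\diff w.
\end{equation}

Suppose that a matrix $(a_{jk})_{j,k\ge0}$ satisfies $|a_{jk}|\le C\gamma^{|j-k|}$ with $\gamma<1$, and that $a_{j,j+n}\to\alpha_n$ as $j\to\infty$, for each integer $n$. Summing over the diagonals, we see that it is a compact perturbation on $\ell^2$ of a Toeplitz operator. We call $\sum_n\alpha_nw^{-n}$ its \emph{symbol}. By the index theorem for Toeplitz operators \cite[Chapter~1]{BS}, the matrix is Fredholm of index zero if the symbol has a continuous logarithm on $\T$.

\begin{lem}\label{lem:inverse}
Let $\rho_\scrD\le r<1$. Suppose that $v$ is holomorphic in $|w|>r$, and that $P_N/(\sqrt{N+1}\,\varphi'\varphi^N)\to\e^V$ uniformly on $\scrD_s^c$ for each $s>r$. Then for each $s\in(r,1)$,
\[
|\langle G_k,P_j\rangle|\le Cs^{k-j},\qquad0\le j\le k.
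\]
\end{lem}

\begin{proof}
Write $P_k=\sum_{j\le k}c_{jk}G_j$. By \eqref{eq:Fcoef} on a circle of radius $s'\in(r,s)$, we have $|c_{jk}|\le C\sqrt{k-j+1}\,s'^{\,k-j}$, and $c_{j,j+n}$ tends to the coefficient of $w^{-n}$ in $\e^{v}$. The upper triangular matrix $(s^{j-k}c_{jk})$ is thus of the above type, with symbol $\e^{v(sw)}$, so it is Fredholm of index zero. Its adjoint is lower triangular with non-zero diagonal entries, hence injective. So the matrix has a bounded inverse. This must be the triangular inverse, whose entries are $s^{j-k}\langle G_k,P_j\rangle$.
\end{proof}

\subsection{The formula for the zero-free radius}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
We have $\rho_\scrD\le\rho_*<1$ by \eqref{eq:local}. Let $\rho_*<r<1$. The exterior of $\clD_r$ lies in $\scrU$, and $A_0$ is zero-free there by Hurwitz's theorem. Hence $v=\log(\psi'\,A_0\circ\psi)$ continues to $|w|>r$. By Theorem~\ref{thm:max}, Lemma~\ref{lem:inverse} applies, and for $j\le k$ and $r<s<1$,
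\[
|m_{jk}|\le\sum_{l\le j}|\langle G_k,P_l\rangle|\,|\langle G_j,P_l\rangle|\le Cs^{k-j}.
\]
This shows that $\max\{\rho_\scrD,\rho_V,\rho_m\}\le\rho_*$.

Conversely, let $\max\{\rho_\scrD,\rho_V,\rho_m\}<r<s<1$. By \eqref{eq:G}, as $j\to\infty$ the entry $m_{j,j+n}$ tends to the coefficient of $w^{-n}$ in
\[
\omega(\psi(w))=\e^{-v(w)-v^*(1/w)},\qquad w\in\T.
\]
The matrix $\mathbf M=(s^{k-j}m_{jk})$ is therefore of the above type, with symbol $\e^{-v(w/s)-v^*(s/w)}$. So it is Fredholm of index zero.

For $y\in\ell^2$, the series $f_y=\sum_ks^ky_kG_k$ converges uniformly on $\clD$, and
\[
(\mathbf My)_j=s^{-j}\langle f_y,G_j\rangle.
\]
If $\mathbf My=0$, then $\|f_y\|=0$. Hence $f_y=0$ on $\clD$, and $y=0$ by \eqref{eq:Fcoef}. Thus $\mathbf M$ is invertible.

For $z\in\clD_r$, the sequence $(s^{-j}\overline{G_j(z)})_j$ is bounded in $\ell^2$ uniformly in $z$, by \eqref{eq:G}. Let $y$ be its image under $\mathbf M^{-1}$. Then $\langle p,f_y\rangle=p(z)$ for all polynomials $p$, and so
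\[
|P_N(z)|=\Big|\sum_{k\ge N}s^k\bar y_k\langle P_N,G_k\rangle\Big|\le Cs^N.
\]
Letting $s$ decrease to $r$ and using the maximum principle, we get $\limsup_N|P_N|^{1/N}\le|\varphi|$ on $\scrD_r^c$. By Theorem~\ref{thm:max}, the sequence $\pi_N/(C_N\varphi^N)$ converges outside $\clD_r$ to the zero-free function $\varphi'\e^V$, locally uniformly on the sphere. Hence $\rho_*\le r$.
\end{proof}

\subsection{Necessity of admissibility}

\begin{proof}[Proof of {\rm (b)$\Rightarrow$(a)} in Theorem~\ref{thm:Borel}]
The measure $\mu$ is $\rho'$-admissible for some $\rho'\in(\rho,1)$. By (b) and \eqref{eq:ident}, the functions $\Gamma$ and $b$ continue as required in Proposition~\ref{prop:recover}. So $\Omega$ and $W=\e^{-v(x)-v^*(y)}\Omega$ continue near $\calT_\rho$. By analytic continuation, $W(w,\bar w)$ is real and $\Omega(x,1/x)=1$. In particular, condition (ii) of admissibility holds.

To prove (i), fix $r\in(\rho,1)$ and consider the real measure
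\[
\mu_r=\mu-1_{\scrD\setminus\scrD_r}W(\varphi,\bar\varphi)\,\diffA.
\]
By \eqref{eq:main1}, the polynomial $p_N=\pi_N/C_N$ satisfies the hypothesis of Proposition~\ref{prop:collapse} with $\epsilon=Cr^N$. Also $\|p_N\|_{\clD_r}\le Cr^N$, by \eqref{eq:main1} on $\partial\scrD_r$. We apply the proposition with $q=p_j$ for $j\le N$, and compare with the orthogonality relations and \eqref{eq:main2}. This gives
\[
\Big|\int p_N\bar p_j\,\diff\mu_r\Big|\le Cr^{N+j},
\]
and by symmetry the bound holds for all $j$ and $N$.

Let $r<s<s'<1$. In view of \eqref{eq:main1}, Lemma~\ref{lem:inverse} applies. Expanding $G_j$ and $G_k$ in the $P_l$, we obtain $|\int G_k\bar G_j\,\diff\mu_r|\le Cs^{j+k}$. By \eqref{eq:Fcoef} on the circle of radius $s'$, it follows that
\begin{equation}\label{eq:carrier}
\Big|\int p\,\bar q\,\diff\mu_r\Big|\le C\|p\|_{\clD_{s'}}\|q\|_{\clD_{s'}}
\end{equation}
for all polynomials $p$ and $q$.

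Fix a polynomial $p$ with $\|p\|_{\clD_{s'}}\le1$, and let $q_1,q_2$ be arbitrary polynomials. The push-forward of $q_1\bar q_2\,\mu_r$ under $|p|^2$ is a compactly supported measure on $[0,\infty)$. Its moments are bounded, by \eqref{eq:carrier} applied to $p^nq_1$ and $p^nq_2$. Its Cauchy transform is thus holomorphic outside the closed unit disk, and by Stieltjes inversion the measure vanishes on $(1,\infty)$. Hence
\[
\int_{\{|p|>1\}}q_1\bar q_2\,\diff\mu_r=0.
\]
By the Stone--Weierstrass theorem, $\mu_r$ vanishes on $\{|p|>1\}$. By Runge's theorem, such open sets cover the complement of $\clD_{s'}$. Since $s'$ may be taken arbitrarily close to $\rho$, condition (i) follows.
\end{proof}

\section{Reflection of the reproducing kernel}

\subsection{The root asymptotics}
The link between root asymptotics and continuation of the reproducing kernel goes back to Walsh \cite{Walsh}. We continue the kernel by a Volterra equation, as in Lewy's reflection principle \cite{Lewy}.

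\begin{proof}[Proof of Theorem~\ref{thm:entire}, first assertion]
For $z\notin\scrD$ we have $\ell(z)=|\varphi(z)|$, and the assertion follows from \eqref{eq:local}. Fix $z\in\scrD$. By \eqref{eq:Pbound}, the function $f=\sum_N\overline{P_N(z)}P_N$ is holomorphic near $\clD$, and $\langle p,f\rangle=p(z)$ for all polynomials $p$.

For $R>1$, the function $f$ continues to $\scrD_R$ if and only if $\limsup_N|P_N(z)|^{1/N}\le1/R$. One direction follows from \eqref{eq:Pbound}. For the other, $|P_N(z)|=|\langle f,P_N\rangle|$ is at most the distance from $f$ to $\Pol_{N-1}$ in $L^2(\mu)$. By the Bernstein--Walsh theorem \cite{Walsh}, this distance is $\Ordo(R_1^{-N})$ for each $R_1<R$.

With $a=\psi(1)$, put
\[
\Phi(\xi,\eta)=\int_a^\xi\e^{E(x,\eta)}f(x)\,\diff x.
\]
Since $\partial_\xi(\Phi(\xi,\bar\xi))=\omega f$, Green's formula gives
\[
p(z)=\frac1{2\pi\imag}\oint_{\partial\scrD}p(\xi)\,\overline{\Phi(\xi,\bar\xi)}\,\diff\xi
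\]
for all polynomials $p$. So the real-analytic function $\overline{\Phi(\xi,\bar\xi)}-(\xi-z)^{-1}$ on $\partial\scrD$ annihilates the polynomials, and extends holomorphically near $\clD$. In other words, $\overline{\Phi(\xi,\bar\xi)}=g(\xi)$ on $\partial\scrD$, where $g$ is meromorphic near $\clD$ with $z$ as its only pole.

The Schwarz function $S=\psi^*(1/\varphi)$ equals $\bar\xi$ on $\partial\scrD$. Hence
\begin{equation}\label{eq:reflect}
\int_a^\xi\e^{E(x,S(\xi))}f(x)\,\diff x=g^*(S(\xi))
\end{equation}
on $\partial\scrD$, and therefore near $\partial\scrD$. By the definitions of $\rho_0$ and $\ell$, both $S$ and $g^*\circ S$ are holomorphic for $1-\epsilon<|\varphi(\xi)|<1/\ell(z)$, if $\epsilon$ is small.

We differentiate \eqref{eq:reflect} and divide by $\e^{E(\xi,S(\xi))}$. In the coordinate $t=\log\varphi(\xi)$, the result is an equation for $f$ of the form \eqref{eq:abstract}, on the convex strip
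\[
\log(1-\epsilon)<\operatorname{Re}t<-\log\ell(z).
\]
Its solution agrees with $f$ near the imaginary axis, so it is $2\pi\imag$-periodic. Thus $f$ continues to $\scrD_R$ for all $R<1/\ell(z)$, which proves the upper bound. If $\ell(z)>\rho_0$, the right-hand side of \eqref{eq:reflect} has a pole on the curve $|\varphi|=1/\ell(z)$, while $S$ is holomorphic there. So $f$ does not continue to a larger $\scrD_R$, and equality holds.
\end{proof}

\subsection{Identification of the domain}

\begin{proof}[Proof of Theorem~\ref{thm:entire}, conclusion]
By Rouch\'e's theorem, the largest root of $\psi(w)=z$ is a holomorphic function on $\scrV_\scrD\setminus\{\infty\}$. It continues $\varphi$ and has modulus $\ell$. The first assertion and Theorem~\ref{thm:max}(b) give $\scrV_\scrD\subset\scrU$.

Suppose that $\ell>\rho_0$ everywhere. Then $\ell$ is continuous. Comparing Theorem~\ref{thm:max}(a) with the first assertion, we get $|\varphi|=\ell$ on $\scrU$, first off the zeros of $A_0$ and then everywhere. Hence $\psi\circ\varphi$ is the identity on $\scrU$, and $\varphi(z)$ is a simple root of largest modulus.

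Let $w_1$ be any root of largest modulus for a point $z\in\scrU$. Near $w_1$, the holomorphic function $w/\varphi(\psi(w))$ has modulus at most $1$, with equality at $w_1$. It is therefore a unimodular constant $c$, and $\psi(w/c)=\psi(w)$ identically. Since $\psi$ is univalent near infinity, $c=1$, that is, $w_1=\varphi(z)$. The largest root is thus unique throughout $\scrU$, and $\scrU\subset\scrV_\scrD$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} B\"ottcher, A., Silbermann, B., \emph{Introduction to large truncated Toeplitz matrices}. Springer, New York, 1999.

\bibitem{Carleman} Carleman, T., \emph{\"Uber die Approximation analytischer Funktionen durch lineare Aggregate von vorgegebenen Potenzen}. Ark. Mat. Astron. Fys. \textbf{17} (1923), 1--30.

\bibitem{DMD} Dragnev, P., Mi\~na-D\'iaz, E., \emph{Asymptotic behavior and zero distribution of Carleman orthogonal polynomials}. J. Approx. Theory \textbf{162} (2010), 1982--2003.

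\bibitem{FZ} Fruchard, A., Zhang, C., \emph{Remarques sur les d\'eveloppements asymptotiques}. Ann. Fac. Sci. Toulouse Math. (6) \textbf{8} (1999), 91--115.

\bibitem{GL} Gelfand, I. M., Levitan, B. M., \emph{On the determination of a differential equation from its spectral function} (Russian). Izv. Akad. Nauk SSSR Ser. Mat. \textbf{15} (1951), 309--360.

\bibitem{Hsoft} Hedenmalm, H., \emph{Soft Riemann--Hilbert problems and planar orthogonal polynomials}. Comm. Pure Appl. Math. (2024), doi:10.1002/cpa.22170.

\bibitem{Hadd} Hedenmalm, H., \emph{Addendum to ``Soft Riemann--Hilbert problems and planar orthogonal polynomials''}. arXiv:2612.26530 (2026).

\bibitem{HWActa} Hedenmalm, H., Wennman, A., \emph{Planar orthogonal polynomials and boundary universality in the random normal matrix model}. Acta Math. \textbf{227} (2021), 309--406.

\bibitem{HW} Hedenmalm, H., Wennman, A., \emph{Riemann--Hilbert hierarchies for hard edge planar orthogonal polynomials}. Amer. J. Math. \textbf{146} (2024). arXiv:2008.02682.

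\bibitem{Hormander} H\"ormander, L., \emph{An introduction to complex analysis in several variables}. Third edition. North-Holland, Amsterdam, 1990.

\bibitem{Hubner} H\"ubner, L. A., \emph{Asymptotics of weighted Bergman polynomials under finite regularity}. arXiv:2610.24693 (2026).

\bibitem{Korovkin} Korovkin, P. P., \emph{The asymptotic representation of polynomials orthogonal over a region} (Russian). Dokl. Akad. Nauk SSSR \textbf{58} (1947), 1883--1885.

\bibitem{Lewy} Lewy, H., \emph{On the reflection laws of second order differential equations in two independent variables}. Bull. Amer. Math. Soc. \textbf{65} (1959), 37--58.

\bibitem{MD} Mi\~na-D\'iaz, E., \emph{Orthogonal polynomials in weighted Bergman spaces}. arXiv:2301.04749 (2023).

\bibitem{NT} Nevai, P., Totik, V., \emph{Orthogonal polynomials and their zeros}. Acta Sci. Math. (Szeged) \textbf{53} (1989), 99--104.

\bibitem{SS} Schmidt, P., Spitzer, F., \emph{The Toeplitz matrices of an arbitrary Laurent polynomial}. Math. Scand. \textbf{8} (1960), 15--38.

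\bibitem{Suetin} Suetin, P. K., \emph{Polynomials orthogonal over a region and Bieberbach polynomials}. Proc. Steklov Inst. Math. \textbf{100} (1971). Amer. Math. Soc., Providence, RI, 1974.

\bibitem{Walsh} Walsh, J. L., \emph{Interpolation and approximation by rational functions in the complex domain}. Fifth edition. Amer. Math. Soc., Providence, RI, 1969.

\end{thebibliography}
\end{document}
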